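\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{\textsc{Beale--Kato--Majda criteria in terms of the velocity alone for nonlinear elastodynamics}}
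\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the breakdown of smooth motions of a compressible hyperelastic body, in any dimension $d\geq2$. The material may be anisotropic and inhomogeneous, and each boundary component is either clamped or free of traction. The classical continuation principle requires a bound on all second derivatives of the deformation. We show that the purely spatial ones can be dropped. As long as the system does not lose hyperbolicity:
\begin{enumerate}[(i)]
\item the motion stays smooth if its \emph{strain rate} belongs to $L^1_T(L^\infty)$;
\item a motion with bounded strain stays smooth if its velocity gradient belongs to $L^1_T({\rm BMO})$, or, for a clamped body, if the \emph{divergence and curl} of its velocity belong to $L^1_T(L^\infty)$.
\end{enumerate}
These are the counterparts, for solids, of the theorems of Ponce, of Kozono and Taniuchi, and of Beale, Kato and Majda. Examples show that the integrability in time is optimal, and that neither the divergence nor the curl can be omitted.
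}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 74B20 (primary); 35B60, 35L53, 35L72 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize nonlinear elastodynamics; continuation criteria; strain rate; traction boundary condition; bounded mean oscillation.}

\section{Introduction}

Nonlinear elastodynamics is one of the basic hyperbolic systems of continuum physics. Let $\Omega\subset\R^d$ be the reference configuration of a body, $\rho(x)$ its reference density and $W(x,F)$ its stored energy. Set $S:=\pd_FW$. The position $y(t,x)$ of the particle $x$ obeys
\begin{equation}\label{eq:el}
\left\{\begin{array}{ll}
\rho\,\pd_t^2y\,=\,\dive S(x,\nabla y) & \mbox{ in }\Omega\\[1ex]
\pd_ty\,=\,0 & \mbox{ on }\Gamma_D\\[1ex]
S(x,\nabla y)\,\nu\,=\,0 & \mbox{ on }\Gamma_N\,,
\end{array}\right.
\end{equation}
where $\Gamma_D$ is the clamped part of the boundary, $\Gamma_N$ is the free part and $\nu$ is the outer normal. We use the kinematic quantities
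\[
F:=\nabla y\,,\qquad v:=\pd_ty\,,\qquad \sL:=\pd_tF\,F^{-1}\,,\qquad \sD:=\frac12\big(\sL+\sL^{T}\big)\,.
\]
If $u=v\circ y^{-1}$ is the Eulerian velocity, then $\sL=(\nabla u)\circ y$. The matrix $\sD$ is the \emph{strain rate}.

Smooth solutions exist for short times \cite{HKM,DH,SK,Koch}, and they may develop singularities \cite{John}. This paper identifies a quantity which must blow up when they do. We prove that, unless hyperbolicity is lost, a first singularity at time $T$ forces
\[
\int_0^T\|\sD(t)\|_{L^\infty}\dd t\,=\,+\infty\,.
\]
Our results concern compressible solids. The proofs use strong ellipticity, so they do not cover fluids or incompressible materials.

\subsection{Known continuation criteria}

The general theory of hyperbolic systems gives the following principle; see \cite[Chapter 2]{Maj} and \cite[Chapter 5]{Daf} for the Cauchy problem, and \cite{Koch} for boundary value problems. A smooth solution continues beyond $T$ if it remains in a compact subset of the region of hyperbolicity and if
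\begin{equation}\label{eq:classical}
\int_0^T\Big(\|\pd_tF\|_{L^\infty}+\|\nabla F\|_{L^\infty}\Big)\dd t\,<\,+\infty\,.
\end{equation}

For the incompressible Euler equations, much less is needed. It suffices to control the vorticity in $L^1_T(L^\infty)$, by Beale, Kato and Majda \cite{BKM}, or the strain rate in the same space, by Ponce \cite{Pon}. Kozono and Taniuchi \cite{KT} replaced $L^\infty$ by ${\rm BMO}$. Criteria involving only part of the first derivatives are also known for the Einstein equations \cite{KR} and for planar flows of variable density \cite{Fa}.

For elastic media without viscosity, the closest result we know is due to Hu and Hynd \cite{HH}. It treats the incompressible Hookean system in $\R^3$, and requires $L^1_T(L^\infty)$ bounds on the vorticity \emph{and} on the curls of the columns of $F$. Criteria in terms of $\nabla u$ are available for \emph{viscous} viscoelastic fluids, see \cite{HW,DLZ}. For the related system of ideal incompressible magnetohydrodynamics, Cobb and Fanelli \cite{CF} obtained a criterion on the velocity alone, at the price of one derivative: they assume $\nabla^2u\in L^1_T(L^\infty)$.

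To our knowledge, it has remained open whether the term $\nabla F$ can be removed from \eqref{eq:classical} without such a loss, for any $d\geq2$ and even in the absence of a boundary.

\subsection{The elastic case: difficulties and method}

The identity $\pd_t\nabla F=\nabla^2v$ bounds $\nabla F$ only by second derivatives of the velocity. We therefore never estimate $\nabla F$ in $L^\infty$ before the end of the proof. This raises three issues.

\paragraph*{The choice of derivatives.}
We differentiate \eqref{eq:el} in time only, and recover spatial regularity from ellipticity. This scheme is classical in the local theory \cite{DH}. It preserves the boundary conditions, and its nonlinear terms are products of time derivatives of $F$. The difficulty is to bound those products by means of $\|\pd_tF\|_{L^\infty}$ alone.

\paragraph*{Interpolation in time.}
The usual Gagliardo--Nirenberg inequalities, applied in the time variable, ask for a bound on $\pd_tF$ which is uniform in time. We only have an integrable one. Maximal function estimates would then lose a logarithm. We cannot afford it, because the one logarithm allowed by Gr\"onwall's lemma is needed to pass from $\sD$ to $\sL$. The main step of the paper is Lemma \ref{l:time}, a weighted product estimate with no loss at the $L^1$ endpoint.

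\paragraph*{Discontinuous coefficients.}
A bound on $\sD$ does not control the local rotation of the body. Hence the coefficients of the linearised system are not known to be equicontinuous. We show that their mean oscillation vanishes at small scales, uniformly in time. This is enough for G\aa rding's inequality and for a \emph{linear} elliptic estimate of any order.

\subsection{Summary of the results}

Theorem \ref{th:strain} is the criterion on the strain rate. We deduce it from Theorem \ref{th:bmo}, which assumes bounded strain and $\sL\in L^1_T({\rm BMO})$. Theorem \ref{th:bkm}, on the divergence and the curl, is a second consequence. Proposition \ref{p:sharp} shows that the hypotheses cannot be weakened in several natural ways.

\subsection*{Plan of the paper}

Section \ref{s:results} contains the hypotheses and the statements. The kinematic estimates are in Section \ref{s:kin}, the elliptic estimates in Section \ref{s:ell} and the energy estimates in Section \ref{s:time}. The proofs are completed in Section \ref{s:proofs}.

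\subsection*{Notation}

Matrices carry the Frobenius norm, and $GL^+$ is the set of $d\times d$ matrices with positive determinant. We write $A:=\pd_F^2W$, and regard it both as a symmetric operator on matrices and as a bilinear form $A[\cdot,\cdot]$. Along a motion, $A$ stands for $A(x,F(t,x))$. We set $y_0:=y(0,\cdot)$.

The mean of $f$ over a set $\omega$ is $f_\omega$, and $\|f\|_{p,\omega}:=\big((|f|^p)_\omega\big)^{1/p}$. The uncentred Hardy--Littlewood maximal operator is denoted by $\mc M$. The notation $a\lesssim b$ means $a\leq Cb$. Constants may depend on the body, on the motion under consideration and on the order of differentiation, but \emph{never on the time} $t<T$.

\section{Setting and main results}\label{s:results}

\subsection{Hypotheses on the body and on the motion}

Let $d\geq2$. We begin with the body.
\begin{itemize}
\item[\bf (A1)] The set $\Omega$ is a bounded connected open subset of $\R^d$ with smooth boundary. Each component of $\pd\Omega$ belongs to exactly one of $\Gamma_D$ and $\Gamma_N$. The functions $\rho>0$ and $W$ are smooth on $\oO$ and on $\oO\times GL^+$, respectively.
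\end{itemize}
Either of $\Gamma_D$, $\Gamma_N$ may be empty. We also allow $\Omega=\T^d$, with $y-x$ periodic. The proofs are then the same, with the boundary cases deleted.
\begin{itemize}
\item[\bf (A2)] For some $0<T<+\infty$, the map $y\in \mc C^\infty\big([0,T[\,\times\oO;\R^d\big)$ solves \eqref{eq:el} and satisfies $\det F>0$.
\end{itemize}

The next definition expresses hyperbolicity of the initial-boundary value problem at a given state.

\begin{defin}\label{d:stable}
A state $(x,F)\in\oO\times GL^+$ is \emph{stable} if the following conditions hold.
\begin{enumerate}[(i)]
\item One has $A(x,F)[a\otimes n,a\otimes n]>0$ for all non-zero $a,n\in\R^d$.
\item If $x\in\Gamma_N$, set $\mathbb H_x:=\{z\cdot\nu(x)<0\}$. Then there is $c>0$ such that
\[
\int_{\mathbb H_x}A(x,F)[\nabla\phi,\nabla\phi]\dd z\,\geq\,c\int_{\mathbb H_x}|\nabla\phi|^2\dd z\qquad\mbox{ for all }\phi\in\mc C^\infty_0(\R^d;\R^d)\,.
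\]
\end{enumerate}
\end{defin}

Condition (i) is the strict Legendre--Hadamard condition. Together, (i) and (ii) are the frozen-coefficient form of the G\aa rding inequality on which the local theory rests; see also \cite{SS}.

Let $\mc K$ be the closure in $\oO\times GL^+$ of the set of states $(x,F(t,x))$, with $t<T$ and $x\in\oO$.
\begin{itemize}
\item[\bf (A3)] Every state in $\mc K$ is stable.
\end{itemize}
The last hypothesis is assumed in two of the theorems, and is a consequence of the assumptions in the third.
\begin{itemize}
\item[\bf (A4)] There is $M\geq1$ such that $|F|\leq M$ and $|F^{-1}|\leq M$ on $[0,T[\,\times\oO$.
\end{itemize}
Under {\bf (A4)} the set $\mc K$ is compact, so all derivatives of $W$ are bounded on it.

\subsection{Mean oscillation}

For $x\in\oO$ and $s>0$, let $\Omega_s(x):=\Omega\cap B(x,s)$. We measure oscillations by
\[
[f]_r\,:=\,\sup\Big\{\|f-f_\omega\|_{2,\omega}\;:\;\omega=\Omega_s(x)\,,\ x\in\oO\,,\ 0<s\leq r\Big\}\,.
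\]
This quantity is non-decreasing in $r$.

Since $\pd\Omega$ is smooth, there are $r_\Omega\in\,]0,1]$ and $c_\Omega>0$ such that, for $s\leq r_\Omega$, the set $\omega=\Omega_s(x)$ is star-shaped with respect to a ball of radius $c_\Omega s$. The following classical inequalities therefore hold with constants independent of $x$ and $s$. The first is the John--Nirenberg inequality \cite{Stein}:
\begin{equation}\label{eq:JN}
\|f-f_\omega\|_{4,\omega}\,\lesssim\,[f]_r\qquad\mbox{ for }\ s\leq r\leq r_\Omega\,.
\end{equation}
The second follows from Sobolev's integral representation \cite[Section 1.1]{Maz}: for $1\leq a<m$,
\begin{equation}\label{eq:Sob}
|\nabla^af(x)|\,\lesssim\,s^{-a}\,\|f-f_\omega\|_{1,\omega}+\int_\omega|x-x'|^{m-a-d}\,|\nabla^mf(x')|\dd x'\,.
\end{equation}
The third is Korn's inequality \cite{KO}. If $U$ is star-shaped with respect to a ball, then
\begin{equation}\label{eq:Korn}
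\big\|\nabla\phi-(\nabla\phi)_U\big\|_{2,U}\,\leq\,C\,\big\|\nabla\phi+\nabla\phi^T\big\|_{2,U}\,,
\end{equation}
where $C$ depends only on $d$ and on the ratio of the diameter of $U$ to the radius of that ball.

\subsection{The continuation criteria}

We say that the motion is \emph{regular up to time $T$} if $y$ extends to an element of $\mc C^\infty([0,T]\times\oO)$ with $\det F>0$. Our main result is the following.

\begin{thm}\label{th:strain}
Assume {\rm\bf (A1)}, {\rm\bf (A2)} and {\rm\bf (A3)}. If
\begin{equation}\label{hyp:D}
\int_0^T\|\sD(t)\|_{L^\infty(\Omega)}\dd t\,<\,+\infty\,,
\end{equation}
then the motion is regular up to time $T$.
\end{thm}

\begin{rmk}
The state reached at time $T$ is smooth, stable and compatible with the boundary conditions to all orders. These are the data from which the local theory \cite{DH,SK,Koch} restarts the motion. That theory is not used in our proofs.
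\end{rmk}

\begin{rmk}
No smallness, isotropy or polyconvexity is assumed. If $\Gamma_N=\emptyset$ and condition (i) of Definition \ref{d:stable} holds on all of $\oO\times GL^+$, then {\bf (A3)} is automatic, and \eqref{hyp:D} is necessary and sufficient for regularity. This is the case for the Hadamard materials $W=\frac12|F|^2+g(\det F)$, with $g$ smooth and convex.
\end{rmk}

\begin{rmk}
Since $W$ may depend on $x$, the theorem covers adiabatic thermoelasticity, where the entropy of each particle is constant. It also covers perfectly conducting solids, where a frozen-in field $B_0(x)$ adds $|FB_0|^2/(2\det F)$ to the energy.
\end{rmk}

For motions with bounded strain, the $L^\infty$ norm can be weakened.

\begin{thm}\label{th:bmo}
Assume {\rm\bf (A1)} to {\rm\bf (A4)}. If, for some $r_0>0$,
\begin{equation}\label{hyp:bmo}
\int_0^T[\sL(t)]_{r_0}\dd t\,<\,+\infty\,,
\end{equation}
then the motion is regular up to time $T$.
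\end{thm}

The divergence and the curl of the Eulerian velocity are represented by $\tr\sL$ and $\sL-\sL^T$.

\begin{thm}\label{th:bkm}
Assume {\rm\bf (A1)} to {\rm\bf (A4)}. Suppose that $\Gamma_N=\emptyset$ and $y_0$ is injective on $\oO$, or that $\Omega=\T^d$. If
\[
\int_0^T\Big(\|\tr\sL(t)\|_{L^\infty}+\|\sL(t)-\sL(t)^T\|_{L^\infty}\Big)\dd t\,<\,+\infty\,,
\]
then the motion is regular up to time $T$.
\end{thm}

The last statement concerns optimality.

\begin{prop}\label{p:sharp}
On $\T^2$ there is an isotropic, frame-indifferent material, all of whose states are stable, with two motions satisfying {\rm\bf (A2)} and {\rm\bf (A4)} which are not regular up to their respective times $T$. Both satisfy
\[
\sup_{t<T}\,(T-t)\,\|\sL(t)\|_{L^\infty}<+\infty\qquad\mbox{ and }\qquad\sup_{x}\int_0^T|\sL(t,x)|\dd t<+\infty\,.
\]
The first has $\curl u\equiv0$, and the second has $\dive u\equiv0$.
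\end{prop}

Thus $L^1$ in time cannot be replaced by weak $L^1$ in \eqref{hyp:D}, and the time integral cannot be exchanged with the supremum in space.

\section{Kinematic bounds}\label{s:kin}

Throughout this section we assume {\bf (A1)}, {\bf (A2)} and {\bf (A4)}.

\subsection{The oscillation of the deformation gradient}

The first estimate involves only the oscillation of $\sL$, and not its size.

\begin{lemma}\label{l:osc}
For $r>0$ and $0\leq t_0\leq t<T$, one has
\[
[F(t)]_r\,\leq\,M^2\,[F(t_0)]_r+M^3\int_{t_0}^t[\sL(\tau)]_r\dd\tau\,.
\]
\end{lemma}

\begin{proof}
Fix $x,x'\in\Omega$ and set $G(t):=F(t,x)^{-1}F(t,x')$. From $\pd_tF=\sL F$ we get
\[
G'(t)\,=\,F(t,x)^{-1}\big(\sL(t,x')-\sL(t,x)\big)F(t,x')\,.
\]
Since $F(t,x')-F(t,x)=F(t,x)\big(G(t)-{\rm Id}\big)$, it follows that
\[
|F(t,x')-F(t,x)|\leq M^2|F(t_0,x')-F(t_0,x)|+M^3\int_{t_0}^t|\sL(\tau,x')-\sL(\tau,x)|\dd\tau\,.
\]
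We take the quadratic mean over $(x,x')\in\omega\times\omega$. For any $f$, the quadratic mean of $f(x')-f(x)$ equals $\sqrt2\,\|f-f_\omega\|_{2,\omega}$. This gives the result.
\end{proof}

\begin{cor}\label{c:vmo}
Condition \eqref{hyp:bmo} implies
\begin{equation}\label{eq:V}
\lim_{r\to0}\ \sup_{0\leq t<T}\,[F(t)]_r\,=\,0\,.
\end{equation}
\end{cor}

\begin{proof}
Given $\veps>0$, choose $t_0$ such that $M^3\int_{t_0}^T[\sL]_{r_0}\leq\veps$. As $F$ is smooth on $[0,t_0]\times\oO$, there is $r\leq r_0$ with $M^2[F(t)]_r\leq\veps$ for $t\leq t_0$. Lemma \ref{l:osc} then gives $[F(t)]_r\leq2\veps$ for all $t<T$.
\end{proof}

\subsection{The velocity gradient}

We shall use the following observation twice. There is always a point $x'\in\omega$ with $|F(t,x')-F_\omega|\leq\|F-F_\omega\|_{2,\omega}$. Hence, if this last quantity is small enough in terms of $M$, every matrix close enough to $F_\omega$ has an inverse of norm at most $2M$.

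\begin{lemma}\label{l:korn}
There are $\veps_0,C_0>0$, depending only on $\Omega$ and $M$, such that, for $r\leq r_\Omega$ and $t<T$,
\[
[F(t)]_r\leq\veps_0\qquad\Longrightarrow\qquad[\sL(t)]_r\leq C_0\,\|\sD(t)\|_{L^\infty}\,.
\]
\end{lemma}

\begin{proof}
Set $\lambda:=\|\sD(t)\|_{L^\infty}$ and fix $\omega=\Omega_s(x)$ with $s\leq r$. Let $K$ be the skew-symmetric part of $\sL_\omega$, so that $|\sL_\omega-K|\leq\lambda$. We subtract a rigid motion from the velocity and set $w:=v-Ky$. Then $\nabla w=(\sL-K)F$.

Define $\phi(\xi):=w(F_\omega^{-1}\xi)$ on the set $U:=F_\omega\,\omega$. At the point $\xi=F_\omega x'$, we have
\[
\nabla\phi\,=\,\sL-K+e\,,\qquad\mbox{ with }\quad e:=(\sL-K)(F-F_\omega)F_\omega^{-1}\,,
\]
where the right-hand sides are evaluated at $x'$. By H\"older's inequality and \eqref{eq:JN},
\[
\|e\|_{2,\omega}\,\lesssim\,\veps_0\big(\lambda+[\sL]_r\big)\,.
\]
The symmetric part of $\sL-K$ is $\sD$. Inequality \eqref{eq:Korn} holds on $U$ with a constant depending only on $\Omega$ and $M$, and it gives
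\[
\|\sL-\sL_\omega\|_{2,\omega}\,\lesssim\,\lambda+\|e\|_{2,\omega}\,\lesssim\,\lambda+\veps_0\,[\sL]_r\,.
\]
We take the supremum over $\omega$. Since $[\sL(t)]_r$ is finite, the last term can be absorbed when $\veps_0$ is small.
\end{proof}

Next comes a logarithmic inequality of the type used in \cite{BKM,KT}.

\begin{lemma}\label{l:log}
Assume \eqref{eq:V}. For every sufficiently small $r>0$, there is $C$ such that, for all $t<T$,
\[
\|\sL(t)\|_{L^\infty}\,\leq\,C\,\big(1+[\sL(t)]_r\big)\,\log\big(e+\|\nabla\sL(t)\|_{L^\infty}\big)\,.
\]
\end{lemma}

\begin{proof}
Fix $x\in\oO$ and set $\omega_j:=\Omega_{2^{-j}r}(x)$. We have
\[
|\sL_{\omega_{j+1}}-\sL_{\omega_j}|\lesssim[\sL]_r\qquad\mbox{ and }\qquad|\sL(x)-\sL_{\omega_j}|\lesssim2^{-j}\|\nabla\sL\|_{L^\infty}\,.
\]
Choosing $2^j$ comparable to $e+\|\nabla\sL\|_{L^\infty}$, we see that it suffices to prove $|\sL_\omega|\lesssim1+[\sL]_r$ for $\omega=\omega_0$.

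Take $\chi\in\mc C^\infty_0(\omega)$ with $\int\chi=1$, $0\leq\chi\lesssim r^{-d}$ and $|\nabla\chi|\lesssim r^{-d-1}$. Since $\sL F=\nabla v$,
\[
\sL_\omega\int\chi F\dd x\,=\,-\int v\otimes\nabla\chi\dd x-\int\chi\,(\sL-\sL_\omega)F\dd x\,.
\]
The matrix $\int\chi F$ lies within $C[F]_r$ of $F_\omega$. By \eqref{eq:V}, its inverse has norm at most $2M$ if $r$ is small. The total energy $\int(\frac12\rho|v|^2+W)\dd x$ is conserved, and $W$ is bounded on $\mc K$. Hence $\|v(t)\|_{L^2}\lesssim1$, and the right-hand side is bounded by $C(1+[\sL]_r)$.
\end{proof}

\section{Elliptic estimates}\label{s:ell}

In this section and the next one, we assume {\bf (A1)} to {\bf (A4)} and \eqref{eq:V}.

\subsection{G\aa rding's inequality}

For systems satisfying only the Legendre--Hadamard condition, G\aa rding's inequality is usually obtained from the continuity of the coefficients. We use \eqref{eq:V} instead, through the commutator method of \cite{CFL}. See \cite{Irv} for a related use of small mean oscillation in the regularity theory of such systems.

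Let $\Q$ be the orthogonal projection of $L^2(\R^d;\R^{d\times d})$ onto the closure of $\{\nabla\phi:\phi\in\mc C^\infty_0\}$. Its entries are products of two Riesz transforms. The theorem of Coifman, Rochberg and Weiss \cite{CRW} gives, for scalar functions $b$,
\begin{equation}\label{eq:CRW}
\big\|b\,\Q G-\Q(bG)\big\|_{L^2}\,\leq\,C\,\|b\|_{\rm BMO}\,\|G\|_{L^2}\,.
\end{equation}

\begin{prop}\label{p:gar}
There are $c_1,C_1>0$ such that, for all $t<T$ and all $w\in H^1(\Omega;\R^d)$ vanishing on $\Gamma_D$,
\[
\int_\Omega A[\nabla w,\nabla w]\dd x\,\geq\,c_1\,\|\nabla w\|_{L^2}^2-C_1\,\|w\|_{L^2}^2\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a partition of the set of states.}
Let $(x_*,F_*)\in\mc K$ and $A_*:=A(x_*,F_*)$. Choose a chart $\Phi$ with $\Phi(0)=x_*$ and $\nabla\Phi(0)={\rm Id}$. If $x_*\in\Omega$, it is a translation with image in $\Omega$. If $x_*\in\pd\Omega$, it maps the half-space $\mathbb H_{x_*}$ locally onto $\Omega$, and its image meets only one boundary component.

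Set $E:=\mathbb H_{x_*}$ if $x_*\in\Gamma_N$, and $E:=\R^d$ otherwise. By Definition \ref{d:stable} and Plancherel's theorem, there is $c_*>0$ such that
\begin{equation}\label{eq:frozen}
\int_EA_*[G,G]\dd z\,\geq\,c_*\int_E|G|^2\dd z\qquad\mbox{ whenever }\ G=\Q G\,.
\end{equation}
In the chart, the form $A$ becomes
\[
\widetilde A(z,F)[G,G]\,:=\,\det\nabla\Phi\;A(\Phi(z),F)\big[G(\nabla\Phi)^{-1},G(\nabla\Phi)^{-1}\big]\,.
\]
Choose a neighbourhood of $(x_*,F_*)$, lying over the chart, on which $\widetilde A$ and $A_*$ differ by at most $c_*/4$ as quadratic forms.

Finitely many of these neighbourhoods cover $\mc K$. Take smooth functions $\beta_i(x,F)$, compactly supported in them, with $\sum_i\beta_i^2=1$ on $\mc K$.

\emph{Step 2: multiplication by $\beta_i$ almost preserves gradients.}
Fix $i$ and $t$, and work in the corresponding chart. Let $b$ be the function $\beta_i(x,F(t,x))$, extended by zero outside the chart and, in a boundary chart, by even reflection. Then $|b|\leq1$. By \eqref{eq:V}, the mean oscillation of $b$ on balls of radius at most $2s$ is bounded by some $\theta(s)$, which is independent of $t$ and tends to $0$ with $s$.

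As in \cite{Sar}, write $b=b^\sharp+b^\flat$, where $b^\sharp$ is the mollification of $b$ at scale $s$. Then $|\nabla b^\sharp|\lesssim\theta(s)/s$, and the mean of $|b^\flat|$ on any ball of radius at least $s$ is $O(\theta(s))$. Treating small and large balls separately, we find $\|b^\flat\|_{\rm BMO}\lesssim\theta(s)$.

Multiply $w$ by a fixed cut-off, supported in the chart and equal to $1$ near the projection of the support of $\beta_i$. Extend the product evenly if $x_*\in\Gamma_N$, and by zero otherwise. This gives $\phi\in H^1(\R^d)$ with $\|\phi\|_{L^2}\lesssim\|w\|_{L^2}$ and $\|\phi\|_{H^1}\lesssim\|w\|_{H^1}$. Since $\nabla\phi$ and $\nabla(b^\sharp\phi)$ are fixed by $\Q$,
\[
e\,:=\,({\rm Id}-\Q)(b\nabla\phi)\,=\,-({\rm Id}-\Q)\big(\phi\otimes\nabla b^\sharp\big)+b^\flat\,\Q\nabla\phi-\Q(b^\flat\nabla\phi)\,.
\]
Let $\eta>0$. By \eqref{eq:CRW} and a suitable choice of $s$, we get $\|e\|_{L^2}\leq\eta\|w\|_{H^1}+C_\eta\|w\|_{L^2}$.

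\emph{Step 3: summation.}
We apply \eqref{eq:frozen} to $G=b\nabla\phi-e$. Young's inequality gives
\[
\int_EA_*[b\nabla\phi,b\nabla\phi]\dd z\,\geq\,\frac{c_*}2\int_E|b\nabla\phi|^2\dd z-C\,\|e\|_{L^2}^2\,.
\]
On $E$, the field $b\nabla\phi$ vanishes outside the part corresponding to $\Omega$. Replacing $A_*$ by $\widetilde A$ costs at most half of the first term on the right. Going back to the original variables, we obtain
\[
\int_\Omega\beta_i^2\,A[\nabla w,\nabla w]\dd x\,\geq\,c\int_\Omega\beta_i^2\,|\nabla w|^2\dd x-C\eta^2\|w\|_{H^1}^2-C_\eta\|w\|_{L^2}^2\,,
\]
with $c$ and $C$ independent of $\eta$. It remains to sum over $i$ and take $\eta$ small.
\end{proof}

\subsection{Spatial derivatives}

Fix $m\geq2$. The lower order terms produced by $m$ spatial derivatives are bounded by
\[
\mc R\,:=\,1+\sum\ \prod_{j=1}^l|\nabla^{a_j}F|\,,
\]
where the sum runs over $l\geq1$ and $1\leq a_j\leq m-1$ with $a_1+\dots+a_l\leq m$. We estimate them by pointwise interpolation, as in \cite{Kal,MS,Str}.

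\begin{lemma}\label{l:rem}
For every $\eta>0$, there is $C_\eta$ such that $\|\mc R(t)\|_{L^2}\leq\eta\,\|F(t)\|_{H^m}+C_\eta$ for all $t<T$.
\end{lemma}

\begin{proof}
Let $\veps\in\,]0,1]$. By \eqref{eq:V}, there is $r\leq r_\Omega$ with $[F(t)]_r\leq\veps$ for all $t$. Set
\[
\Theta\,:=\,r^{-m}+\mc M\big(\mathbf 1_\Omega|\nabla^mF|\big)\,\geq\,1\,.
\]
For $1\leq a\leq m-1$ and $s\leq r$, inequality \eqref{eq:Sob} yields $|\nabla^aF(x)|\lesssim\veps s^{-a}+s^{m-a}\Theta(x)$. The choice $s=(\veps/\Theta(x))^{1/m}\leq r$ gives
\[
|\nabla^aF|\,\lesssim\,\veps^{1-a/m}\,\Theta^{a/m}\,\leq\,\veps^{1/m}\,\Theta^{a/m}\,.
\]
Thus $\mc R\leq1+C\veps^{1/m}\Theta$, with $C$ independent of $\veps$. Since $\mc M$ is bounded on $L^2$, the lemma follows.
\end{proof}

\begin{prop}\label{p:static}
For all $t<T$, one has $\|F(t)\|_{H^m}\lesssim1+\|\pd_t^2y(t)\|_{H^{m-1}}$.
\end{prop}

\begin{proof}
Set $X:=\|\pd_t^2y\|_{H^{m-1}}+\|\mc R\|_{L^2}$. We claim that $\|F\|_{H^m}\lesssim X$. The proposition then follows from Lemma \ref{l:rem}, with $\eta$ small.

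Cover $\oO$ by finitely many fixed charts, flattening the boundary to $\{x_d=0\}$. A change of reference variables $\Phi$ preserves the form of \eqref{eq:el}, with the density $\rho\det\nabla\Phi$ and the energy $\det\nabla\Phi\;W\big(\Phi,F(\nabla\Phi)^{-1}\big)$. It also preserves the Legendre--Hadamard condition and Proposition \ref{p:gar}. The new function $\mc R$ is bounded by a multiple of the old one. We therefore keep the same notation in a chart. Let $\chi$ be a cut-off supported in it.

\emph{Tangential derivatives.}
Let $|\alpha|=m$, with $\alpha_d=0$ in a boundary chart. Set $\phi:=\pd^\alpha(y-y_0)$ and $w:=\chi\phi$. Then $w$ vanishes on $\Gamma_D$, and the chain rule gives
\[
|\phi|\lesssim\mc R\,,\qquad\qquad\pd^\alpha\big(S(x,F)\big)\,=\,A\nabla\phi+O(\mc R)\,.
\]
The traction condition is preserved by $\pd^\alpha$. We apply $\pd^\alpha$ to the equation and multiply by $\chi w$:
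\[
\int\pd^\alpha\big(S(x,F)\big):\nabla(\chi w)\dd x\,=\,-\int\pd^\alpha(\rho\,\pd_t^2y)\cdot\chi w\dd x\,.
\]
After one tangential integration by parts, the right-hand side is bounded by $CX\|w\|_{H^1}$. On the left, the symmetry of $A$ gives
\[
A\big[\nabla\phi,\nabla(\chi w)\big]\,=\,A[\nabla w,\nabla w]-A[\phi\otimes\nabla\chi,\phi\otimes\nabla\chi]\,.
\]
Hence $\int A[\nabla w,\nabla w]\lesssim X\big(\|\nabla w\|_{L^2}+X\big)$. As $\|w\|_{L^2}\lesssim X$, Proposition \ref{p:gar} yields $\|\chi\nabla\pd^\alpha y\|_{L^2}\lesssim X$. This bounds all derivatives of $y$ of order $m+1$ in an interior chart. In a boundary chart, it bounds those containing at most one $\pd_d$.

\emph{Normal derivatives.}
Let $A^{ij}$ be the $d\times d$ matrix defined by $A^{ij}a:=\big(A(a\otimes e_j)\big)e_i$. For $|\beta|=m-1$, the equation gives
\[
A^{dd}\,\pd_d^2\pd^\beta y\,=\,\pd^\beta(\rho\,\pd_t^2y)-\sum_{(i,j)\neq(d,d)}A^{ij}\,\pd_i\pd_j\pd^\beta y+O(\mc R)\,.
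\]
By {\bf (A3)} and the compactness of $\mc K$, the matrix $A^{dd}$ is uniformly positive definite. An induction on $\beta_d$ now gives $\|\chi\nabla^{m+1}y\|_{L^2}\lesssim X$. Summing over the charts, and bounding the derivatives of lower order by $\mc R$, proves the claim.
\end{proof}

It follows that a single time derivative controls all derivatives of the same order.

\begin{cor}\label{c:st}
For $T/2\leq\tau<T$, set $Q_\tau:=\,]0,\tau[\,\times\Omega$. Then, uniformly in $\tau$,
\[
\|y-y_0\|_{H^{m+1}(Q_\tau)}\,\lesssim\,1+\|\pd_t^{m+1}y\|_{L^2(Q_\tau)}\,.
\]
\end{cor}

\begin{proof}
Set $f:=y-y_0$, and define
\[
X_1:=\|f\|_{L^2(0,\tau;H^{m+1})}\,,\qquad\qquad X_2:=\|f\|_{H^{m+1}(0,\tau;L^2)}\,.
\]
Taylor's formula at $t=0$ gives $X_2\lesssim1+\|\pd_t^{m+1}y\|_{L^2(Q_\tau)}$.

Extend $f$ in $x$, and then in $t$, by reflections of high order. These extensions are bounded for both norms, uniformly for $\tau\in[T/2,T[\,$. Plancherel's theorem and Young's inequality then yield, for every $\eta>0$,
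\[
\|\pd_t^jf\|_{L^2(0,\tau;H^{m+1-j})}\,\leq\,\eta X_1+C_\eta X_2\,,\qquad 1\leq j\leq m+1\,.
\]
By Proposition \ref{p:static} and the case $j=2$, we have $X_1\lesssim1+\eta X_1+C_\eta X_2$. So $X_1\lesssim1+X_2$, and the mixed derivatives satisfy the same bound.
\end{proof}

\section{Estimates for the time derivatives}\label{s:time}

\subsection{A product estimate with an integrable weight}

Let $J$ be a compact interval and $\Lambda\geq1$ a continuous function on $J$. For intervals $I\subset J$ and for $t\in J$, define
\begin{equation}\label{def:mu}
\Lambda_I\,:=\,\left(\frac1{|I|}\int_I\sqrt\Lambda\dd t\right)^2\,,\qquad\qquad\mu(t)\,:=\,\sup_{t\in I\subset J}\Lambda_I\,.
\end{equation}
Thus $\mu\geq\Lambda$. The purpose of the square root is that the maximal theorem in $L^2$ applies, and gives
\begin{equation}\label{eq:mu}
\int_J\mu\dd t\,\leq\,C\int_J\Lambda\dd t
\end{equation}
with a universal constant.

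The proof of the next lemma selects intervals on which the low and the high order terms balance. This device goes back to Nirenberg \cite{Nir}; see \cite{LRS} for a recent pointwise version.

\begin{lemma}\label{l:time}
Let $k\geq2$ and $|J|\geq\ell_0>0$. Let $f$ be a vector-valued function of class $\mc C^k$ on $J$, with $|f|\leq M$ and $|f'|\leq\Lambda$. Take $l\geq2$ and integers $a_1,\dots,a_l\geq1$ whose sum is $k+1$. Then, for every $g\in L^2(J)$,
\[
\int_J|g|\prod_{i=1}^l|f^{(a_i)}|\dd t\,\leq\,C\int_J\mu\,\Big(1+|f^{(k)}|^2+|g|^2\Big)\dd t\,,
\]
where $C$ depends only on $k$, $M$, $\ell_0$ and the number of components of $f$.
\end{lemma}

\begin{proof}
Let $P$ denote the product. If some $a_i$ equals $k$, then $P=|f'|\,|f^{(k)}|\leq\mu|f^{(k)}|$, and the result is clear. We therefore assume $a_i\leq k-1$ for all $i$.

\emph{Step 1: a bound on each interval.}
For an interval $I\subset J$ of length $\ell$, set
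\[
n(I):=\min\Big\{\Lambda_I\,,\,\frac1\ell\Big\}\,,\qquad\qquad h(I):=\ell^{k-2}\int_I|f^{(k)}|\dd t\,.
\]
Let $p$ be the Taylor polynomial of $f$ of degree $k-1$ at an endpoint of $I$. Then
\[
\ell^{a-1}\sup_I|f^{(a)}-p^{(a)}|\,\leq\,h(I)\qquad\mbox{ for }\ 0\leq a\leq k-1\,.
\]
On a finite-dimensional space of polynomials, the $L^{1/2}$ quasi-norm is equivalent to any norm. By scaling, for $1\leq a\leq k-1$,
\[
\ell^{a-1}\sup_I|p^{(a)}|\,\lesssim\,\min\left\{\Big(\frac1\ell\int_I|p'|^{1/2}\dd t\Big)^2,\ \frac1\ell\,\sup_I|p|\right\}\,.
\]
The two entries of the minimum are at most $2\big(\Lambda_I+h(I)\big)$ and $M/\ell+h(I)$. Consequently,
\begin{equation}\label{eq:int}
\ell^{a-1}\sup_I|f^{(a)}|\,\lesssim\,n(I)+h(I)\,,\qquad 1\leq a\leq k-1\,.
\end{equation}

\emph{Step 2: choice of the interval.}
If $h(J)\leq n(J)$, then \eqref{eq:int} gives $P\lesssim|J|^{-k-1}\lesssim1$ on $J$. Since $\mu\geq1$, the lemma follows in this case.

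Assume now that $h(J)>n(J)$, and fix $t\in J$. The intervals $I_s:=t+s(J-t)$, for $0<s\leq1$, contain $t$ and lie in $J$. As $s\to0$, we have $h(I_s)\to0$, while $n(I_s)\geq\min\{1,1/|J|\}$. By continuity, one of these intervals, say $I$, satisfies $h(I)=n(I)=:n$. Using \eqref{eq:int} and $\ell n\leq1$, we obtain
\begin{equation}\label{eq:point}
P(t)\,\lesssim\,\ell^{\,l-k-1}n^l\,=\,(\ell n)^{l-2}\;n\;\ell^{1-k}h(I)\,\leq\,\Lambda_I\;\frac1\ell\int_I|f^{(k)}|\dd t'\,.
\end{equation}

\emph{Step 3: the level sets of the weight.}
For $j\in\mathbb Z$, let $O_j:=\{\mu>2^j\}$. If $2^j<\Lambda_I\leq2^{j+1}$, then the \emph{whole} interval $I$ is contained in $O_j$. Hence \eqref{eq:point} implies
\[
P\,\lesssim\,\sum_j2^j\,\mathbf 1_{O_j}\;\mc M\big(\mathbf 1_{O_j}|f^{(k)}|\big)\,.
\]
The unweighted maximal theorem and the bound $\sum_j2^j\mathbf 1_{O_j}\leq2\mu$ now give
\[
\int_JP\,|g|\dd t\,\lesssim\,\sum_j2^j\,\|f^{(k)}\|_{L^2(O_j)}\,\|g\|_{L^2(O_j)}\,\leq\,\int_J\mu\,\Big(|f^{(k)}|^2+|g|^2\Big)\dd t\,.
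\]
This proves the lemma.
\end{proof}

\subsection{The modified energy}

From now on, we take
\[
\Lambda(t)\,:=\,1+\|\pd_tF(t)\|_{L^\infty}\,.
\]

\begin{prop}\label{p:energy}
For every $k\geq2$, there is $C_k$ such that, for all $\tau<T$,
\[
\|\pd_t^{k+1}y(\tau)\|_{L^2}\,\leq\,C_k\exp\left(C_k\int_0^\tau\Lambda\dd t\right)\,.
\]
\end{prop}

\begin{proof}
Set $F_k:=\pd_t^kF$ and $N:=\pd_t^k\big(S(x,F)\big)-AF_k$. Differentiating \eqref{eq:el} in time, we find
\[
\rho\,\pd_t^{k+2}y=\dive(AF_k+N)\,,
\]
with $(AF_k+N)\nu=0$ on $\Gamma_N$, and $\pd_t^ky=\pd_t^{k+1}y=0$ on $\Gamma_D$. For a constant $\kappa>0$, define
\[
\mc E:=1+\int_\Omega\Big(\frac\rho2\,|\pd_t^{k+1}y|^2+\frac12A[F_k,F_k]+N:F_k+\kappa\,|N|^2+\kappa\,|\pd_t^ky|^2\Big)\dd x\,.
\]
We apply Proposition \ref{p:gar} to $w=\pd_t^ky$ and use Young's inequality on the term $N:F_k$. For $\kappa$ large enough, this gives
\begin{equation}\label{eq:coer}
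1+\|\pd_t^{k+1}y\|_{L^2}^2+\|F_k\|_{L^2}^2+\|N\|_{L^2}^2+\|\pd_t^ky\|_{L^2}^2\,\lesssim\,\mc E\,.
\end{equation}

Multiply the differentiated equation by $\pd_t^{k+1}y$ and integrate by parts. The boundary terms vanish, and we obtain
\begin{equation}\label{eq:dE}
\mc E'\,=\,\int_\Omega\Big(\frac12(\pd_tA)[F_k,F_k]+\pd_tN:(F_k+2\kappa N)+2\kappa\,\pd_t^ky\cdot\pd_t^{k+1}y\Big)\dd x\,.
\end{equation}
The first and the third terms contribute at most $C\Lambda\mc E$. By the chain rule and the compactness of $\mc K$,
\[
|\pd_tN|\,\lesssim\,\sum_{l\geq2}\ \ \sum_{\substack{a_1+\dots+a_l=k+1\\a_i\geq1}}\ \prod_{i=1}^l|\pd_t^{a_i}F|\,.
\]

The energy is bounded on $[0,T/2]$, so we may assume $\tau>T/2$. Let $\mu$ be the weight \eqref{def:mu} of the interval $[0,\tau]$, and let $\tau'\in[T/2,\tau]$. The weight of the interval $[0,\tau']$ is at most $\mu$. For each fixed $x$, we apply Lemma \ref{l:time} on $[0,\tau']$, with
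\[
f=F(\cdot,x)\,,\qquad\qquad g=|F_k(\cdot,x)|+|N(\cdot,x)|\,.
\]
The weight and the constant do not depend on $x$. Integrating over $\Omega$ and using \eqref{eq:coer}, we get
\[
\int_0^{\tau'}\!\!\int_\Omega|\pd_tN|\,\big(|F_k|+|N|\big)\dd x\dd t\,\lesssim\,\int_0^{\tau'}\mu\,\mc E\dd t\,.
\]
Therefore \eqref{eq:dE} gives
\[
\mc E(\tau')\,\leq\,C+C\int_0^{\tau'}\mu\,\mc E\dd t\,.
\]
After enlarging $C$, this holds for every $\tau'\in[0,\tau]$. Gr\"onwall's lemma, \eqref{eq:mu} and \eqref{eq:coer} complete the proof.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:bmo}: mean oscillation}

By Corollary \ref{c:vmo}, property \eqref{eq:V} holds, so the results of Sections \ref{s:ell} and \ref{s:time} apply. Set $Y(\tau):=1+\int_0^\tau\Lambda\dd t$. Corollary \ref{c:st} and Proposition \ref{p:energy} give, for every $m\geq2$,
\begin{equation}\label{eq:final}
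\|y-y_0\|_{H^{m+1}(Q_\tau)}\,\leq\,C_m\,e^{C_mY(\tau)}\,,\qquad T/2\leq\tau<T\,.
\end{equation}

Fix $m$ with $m+1>3+(d+1)/2$. Then $H^{m+1}(Q_\tau)$ embeds in $\mc C^3(\overline{Q_\tau})$, uniformly in $\tau$. Since $|\nabla\sL|\lesssim|\nabla\pd_tF|+|\pd_tF|\,|\nabla F|$, we deduce
\[
\log\big(e+\|\nabla\sL(\tau)\|_{L^\infty}\big)\,\lesssim\,Y(\tau)\,.
\]
This bound also holds for $\tau\leq T/2$, by smoothness. We now use Lemma \ref{l:log}, with some $r\leq r_0$:
\[
Y'\,=\,\Lambda\,\leq\,1+M\,\|\sL\|_{L^\infty}\,\lesssim\,\big(1+[\sL]_{r_0}\big)\,Y\,.
\]
By \eqref{hyp:bmo} and Gr\"onwall's lemma, $Y$ is bounded on $[0,T[\,$.

Letting $\tau\to T$ in \eqref{eq:final}, we find that $y-y_0\in H^{m+1}(\,]0,T[\,\times\Omega)$ for every $m$. Hence $y$ extends smoothly to $[0,T]\times\oO$. The determinant of $F$ stays positive by {\bf (A4)}. \qed

\subsection{Proof of Theorem \ref{th:strain}: strain rate}

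We first check {\bf (A4)}. From $\pd_tF=\sL F$ and $\pd_tF^{-1}=-F^{-1}\sL$, we compute
\[
\pd_t|F|^2=2\,\sD:FF^T\,,\qquad\qquad\pd_t|F^{-1}|^2=-2\,\sD:F^{-T}F^{-1}\,.
\]
By \eqref{hyp:D} and Gr\"onwall's lemma, $F$ and $F^{-1}$ are bounded by some $M\geq1$.

It remains to prove \eqref{hyp:bmo}. Let $\veps_0$ and $C_0$ be given by Lemma \ref{l:korn}. Choose $t_0<T$, and then $r\leq r_\Omega$, such that
\[
M^3C_0\int_{t_0}^T\|\sD\|_{L^\infty}\dd t\,\leq\,\frac{\veps_0}4\,,\qquad\qquad M^2\,[F(t_0)]_r\,\leq\,\frac{\veps_0}4\,.
\]
Suppose that $[F]_r\leq\veps_0$ on an interval $[t_0,t_1]$. Lemma \ref{l:korn} gives $[\sL]_r\leq C_0\|\sD\|_{L^\infty}$ there, and Lemma \ref{l:osc} then gives $[F]_r\leq\veps_0/2$ on the same interval.

The function $t\mapsto[F(t)]_r$ is continuous. Hence $[F]_r\leq\veps_0/2$ and $[\sL]_r\leq C_0\|\sD\|_{L^\infty}$ on the whole of $[t_0,T[\,$. As $\sL$ is bounded on $[0,t_0]\times\oO$, condition \eqref{hyp:bmo} holds with $r_0=r$. Theorem \ref{th:bmo} applies. \qed

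\subsection{Proof of Theorem \ref{th:bkm}: divergence and curl}

Consider first the clamped case. The map $y_0$ is a diffeomorphism of $\oO$ onto the closure of a smooth domain $\mc O$. The map $y(t)$ has positive Jacobian and agrees with $y_0$ on $\pd\Omega$. By degree theory, it takes each value in $\mc O$ exactly once, and takes no value outside $\overline{\mc O}$. Being open on $\Omega$, it sends no interior point to $\pd\mc O$. So $y(t)$ is a diffeomorphism of $\oO$ onto $\overline{\mc O}$. By {\bf (A4)} and the smoothness of both domains, it is bi-Lipschitz uniformly in $t$.

The velocity $u=v\circ y^{-1}$ vanishes on $\pd\mc O$. Its extension by zero is thus Lipschitz on $\R^d$, with compact support, and it satisfies
\[
\Delta u^i\,=\,\pd_i\dive u+\sum_j\pd_j\big(\pd_ju^i-\pd_iu^j\big)\,.
\]
Products of two Riesz transforms are bounded from $L^\infty$ to ${\rm BMO}$ \cite{Stein}. Therefore
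\[
\|\nabla u\|_{\rm BMO}\,\lesssim\,\|\tr\sL\|_{L^\infty}+\|\sL-\sL^T\|_{L^\infty}\,.
\]
For $s\leq r_\Omega$, the image of $\Omega_s(x)$ under $y(t)$ lies in a ball of radius $Cs$, and the Jacobian is bounded from below. A change of variables gives $[\sL]_{r_\Omega}\lesssim\|\nabla u\|_{\rm BMO}$. We conclude by Theorem \ref{th:bmo}.

On the torus, $y(t)$ induces a local diffeomorphism homotopic to the identity, hence a diffeomorphism. The rest of the argument is unchanged, with periodic Riesz transforms. \qed

\subsection{Proof of Proposition \ref{p:sharp}: optimality}

We use simple waves, the classical mechanism of shock formation (see \cite{John,Daf}). On $\T^2=(\R/2\pi\mathbb Z)^2$, take $\rho=1$ and
\[
W\,=\,\frac q2+\frac{q^2}4+\frac{(\det F-1)^2}2\,,
\]
where
\[
q\,:=\,|F|^2-2\det F\,=\,(F_{11}-F_{22})^2+(F_{12}+F_{21})^2\,.
\]
This energy is isotropic and frame-indifferent. The determinant is affine along any line of direction $a\otimes n$. Along such a line, $q/2$ has second derivative $|a|^2|n|^2$, and the other two terms are convex. Hence all states are stable.

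The stress is $S=(1+q)(F-\cof F)+(\det F-1)\cof F$. For $i\in\{1,2\}$, take $y=x+\phi(t,x_1)e_i$ and set $\gamma:=\pd_1\phi$. Then $Se_1=\sigma_i(\gamma)e_i$, with
\[
\sigma_1(\gamma)=2\gamma+\gamma^3\,,\qquad\qquad\sigma_2(\gamma)=\gamma+\gamma^3\,.
\]
So \eqref{eq:el} reduces to $\pd_t^2\phi=\pd_1\big(\sigma_i(\gamma)\big)$.

Set $c:=\sqrt{\sigma_i'}\geq1$ and $\gamma_0(\xi):=\frac12\sin\xi$. Let $\gamma$ solve $\pd_t\gamma+c(\gamma)\pd_1\gamma=0$ with datum $\gamma_0$, and define $\phi$ by
\[
\phi(0,x_1)=-\frac12\cos x_1\,,\qquad\qquad\pd_t\phi=-\int_0^\gamma c(s)\dd s\,.
\]
Then $\pd_1\phi=\gamma$ and $\pd_t^2\phi=c(\gamma)^2\pd_1\gamma$, so $y$ is a motion. As $|\gamma|\leq1/2$, it satisfies {\bf (A4)}.

Along the characteristic $x_1=\xi+t\,c(\gamma_0(\xi))$, we have
\[
\gamma=\gamma_0(\xi)\,,\qquad\qquad\pd_1\gamma\,=\,\frac{\gamma_0'(\xi)}{1+t\,(c\circ\gamma_0)'(\xi)}\,.
\]
Define $T$ by $1/T=\max\big(-(c\circ\gamma_0)'\big)>0$. The motion is smooth for $t<T$, and $\|\pd_t\gamma(t)\|_{L^\infty}$ is comparable to $1/(T-t)$. For fixed $x_1$, the foot $\xi$ of the characteristic is monotone in $t$ and moves by at most $T\max(c\circ\gamma_0)$. Thus $\int_0^T|\pd_t\gamma(t,x_1)|\dd t$ is bounded uniformly in $x_1$.

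Finally,
\[
\sL\,=\,\frac{\pd_t\gamma}{\det F}\;e_i\otimes e_1\,.
\]
This matrix is symmetric for $i=1$ and trace-free for $i=2$. All the assertions follow. \qed

\end{document}
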